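\documentclass[11pt]{article}
\usepackage[margin=1in,a4paper]{geometry}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[all]{xy}

\newcommand{\bbS}{\mathbb{S}}
\newcommand{\bbZ}{\mathbb{Z}}
\newcommand{\bbM}{\mathbb{M}}
\newcommand{\rmA}{\mathrm{A}}
\newcommand{\rmB}{\mathrm{B}}
\newcommand{\rmF}{\mathrm{F}}
\newcommand{\rmH}{\mathrm{H}}
\newcommand{\rmS}{\mathrm{S}}
\newcommand{\HQ}{\mathrm{H}^{\mathrm{Q}}}
\newcommand{\FQ}{\mathrm{FQ}}
\newcommand{\FR}{\mathrm{FR}}
\newcommand{\st}{\mathrm{st}}
\newcommand{\fr}{\mathrm{fr}}
\newcommand{\Links}{\mathbf{Links}}
\newcommand{\Sp}{\mathbf{Sp}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cT}{\mathcal{T}}
\DeclareMathOperator{\fib}{fib}
\DeclareMathOperator{\cofib}{cofib}
\DeclareMathOperator{\colim}{colim}
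\DeclareMathOperator{\Map}{Map}
\DeclareMathOperator{\map}{map}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{examples}[theorem]{Examples}
\newtheorem{remark}[theorem]{Remark}
\newtheorem*{summary}{Abstract}
\newtheorem*{outline}{Outline}
\newtheorem*{notation}{Notation}
\numberwithin{equation}{section}

\begin{document}

\title{\bf The homotopy theories of racks and quandles}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{summary}
We identify the homotopy theory of simplicial quandles with a theory of codimension two links in a contractible space, and that of simplicial racks with its framed version. These are analogs of Kan's equivalence between simplicial groups and pointed connected spaces. Their restrictions to free objects are the Milnor theorems of Lawson and Szymik. We then describe the stable homotopy theory over an arbitrary rack or quandle, together with the ring spectra that model it. As an application, we determine the stable homotopy type of every knot quandle and the homology of every link quandle.
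\end{summary}

\section{Introduction}

A {\it rack} is a set with an operation $\rhd$ whose left multiplications are automorphisms, and it is a {\it quandle} if $x\rhd x=x$ always holds. Conjugation in groups gives the basic examples. Topology gives others: Joyce~\cite{Joyce} and Matveev~\cite{Matveev} associated a quandle with every knot, and Fenn and Rourke~\cite{FR} associated a rack with every framed link of codimension two. This paper shows that, up to homotopy, racks and quandles are nothing other than such links.

For groups, there are two classical results. Milnor's theorem says that the free simplicial group on a space $X$ is equivalent to $\Omega\Sigma X_+$. Kan's theorem~\cite{Kan} says that the entire homotopy theory of simplicial groups is that of pointed connected spaces. Lawson and Szymik~\cite[Thm.~1.1]{LS} proved analogs of the first result,
\begin{equation}\label{eq:Milnor}
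\FQ(X)\simeq\fib(X\times\rmS^1\to\Sigma X_+),\qquad
\FR(X)\simeq\Omega\Sigma X_+\times X,
\end{equation}
for the free quandle and the free rack. We prove analogs of the second. By a {\it link} we mean a diagram
\[
Z\overset{p}{\longleftarrow}Y\overset{f}{\longrightarrow}B
\]
of spaces, where $p$ is a principal circle bundle and $B$ is pointed and connected. Its {\it ambient space} $M$ is the homotopy pushout, and a {\it framing} is a trivialization of $p$. One should think of a submanifold $Z$ of $M$ with normal circle bundle $Y$ and exterior $B$, but no finiteness or duality is required. The next statement combines Theorems~\ref{thm:recognition} and~\ref{thm:Kan}.

\begin{theorem}\label{intro:Kan}
The homotopy theory of simplicial quandles is equivalent to that of links with contractible ambient space. The homotopy theory of simplicial racks is equivalent to that of framed links with contractible ambient space. The links of a simplicial quandle $Q$ and of a simplicial rack $R$ sit in homotopy fibration sequences
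\[
Q\longrightarrow Y_Q\longrightarrow B_Q,\qquad
R\longrightarrow Z_R\longrightarrow B_R.
\]
For an arbitrary link, the homotopy fiber of $Y\to B$ is still a simplicial quandle, and the link of that quandle is obtained by pulling back $Z$, $Y$, and $B$ along $\star\to M$. The same holds for framed links and racks.
\end{theorem}

The free objects correspond to the links $X\leftarrow X\times\rmS^1\to\Sigma X_+$, and this gives~\eqref{eq:Milnor}. There are pointed versions as well. Two consequences are that simplicial racks are equivalent to simplicial quandles over a circle (Corollary~\ref{cor:slice}), and that the higher homology groups of a connected quandle can be prescribed arbitrarily (Theorem~\ref{thm:realization}).

For a discrete rack $R$, the space $B_R$ is the rack space of Fenn, Rourke, and Sanderson~\cite{FRS}. Rack spaces have been related to loop spaces by Wiest~\cite{Wiest}, Clauwens~\cite{Clauwens}, and Mostovoy~\cite{Mostovoy}. The closest result is due to Nosaka~\cite[Thm.~2.1]{Nosaka:loop}, see also~\cite{Nosaka:IK}. For a connected discrete quandle, he writes the rack space as the homotopy fiber of a map from a classifying space into a double mapping cylinder. That cylinder is an ambient space in our sense, and his fiber formula is a case of the last part of Theorem~\ref{intro:Kan} (Remark~\ref{rem:Nosaka}). These works describe spaces attached to a given discrete object. What is new here is the equivalence of homotopy theories, which describes all simplicial objects and all mapping spaces, and characterizes the links that occur.

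The second main result of Lawson and Szymik~\cite[Thm.~1.2]{LS} concerns stabilization. The ring spectrum for pointed quandles is $\bbS[\rmA^{\pm1}]$, and that for pointed racks is $\bbS[\rmA^{\pm1}]\times_\bbS\bbS[\rmA^{\pm1}]$. In both cases the base is a single point. Theorems~\ref{thm:tangent} and~\ref{thm:ring} allow any base.

\begin{theorem}\label{intro:stable}
Let $Q$ be a simplicial quandle or rack, with link $Z\leftarrow Y\to B$. The stable homotopy theory of objects over $Q$ is equivalent to that of triples consisting of a spectrum $N_Z$ parametrized over $Z$, a spectrum $N_B$ parametrized over $B$, and a map $p^*N_Z\to f^*N_B$, such that the pushout of
\[
\colim_ZN_Z\longleftarrow\colim_Yp^*N_Z\longrightarrow\colim_BN_B
\]
vanishes. If $Z$ is connected, this is the theory of modules over a ring spectrum
\[
\bbS[\Omega Z]\times_{\bbS[\fib(\mu)]}\bbS[\Omega B],
\]
where $\mu\colon\rmS^1\to B$ is a meridian. Its underlying spectrum is $\bbS[\Omega Z]\vee\bbS[\Omega B]$.
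\end{theorem}

The version in the main text applies to all links and contains both ring spectra of~\cite{LS}. The one for pointed racks comes from the Hopf link. Pointed objects in the homotopy theory of racks turn out to give a different ring spectrum, with homotopy type $\bbS[\Omega^2\rmS^2]\vee\bbS[\Omega^2\rmS^2]$ (Corollary~\ref{cor:racks}). For pointed quandles, we also describe the whole Taylor tower, of which stabilization is the first stage (Corollary~\ref{cor:Taylor}).

Finally, we turn to the quandle $Q_K$ of a knot $K$. Lawson and Szymik~\cite[Thm.~5.3]{LS} showed that its stable homotopy type $Q_K^\st$ cannot be read off directly from a presentation, and they left it undetermined. Theorems~\ref{thm:links} and~\ref{thm:knots} give the following answer.

\begin{theorem}\label{intro:knots}
Let $K$ be a non-trivial knot, and let $\bbM_K$ be the Moore spectrum of its Alexander module. There is an equivalence
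\[
Q_K^\st\simeq\bigvee_{k\geqslant0}\Sigma^{2k}(\bbM_K\vee\Sigma\bbS)
\]
of $\bbS[\rmA^{\pm1}]$--modules, with trivial action on $\Sigma\bbS$. The quandle homology $\HQ_n(Q_K)$ is infinite cyclic for all $n\geqslant1$.
\end{theorem}

The homology was computed for $n=2$ by Eisermann~\cite{Eisermann} and for $n=3$ by Nosaka~\cite[Thm.~A.1]{Nosaka:3}. The periodicity comes from the loop space of the ambient sphere, which also appears in Wiest's work~\cite{Wiest} on the rack spaces of links.

\begin{outline}
Section~\ref{sec:links} introduces links and their fundamental quandles. The Kan theorems and their unstable consequences are in Section~\ref{sec:Kan}. Section~\ref{sec:stable} treats stabilization, and Section~\ref{sec:knots} treats classical knots and links.
\end{outline}

\begin{notation}
Homotopy theories are $\infty$--categories. Limits, colimits, and fibers are meant in the homotopical sense. We write $\star$ for a point, $\Map$ for mapping spaces, $\map$ for mapping spectra, and $\bbS[X]$ for $\Sigma^\infty_+X$. The free group on a set $X$ is $\rmF(X)$. Quandle homology has integer coefficients and the usual indexing, so that $\HQ_1$ is free on the orbits.
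\end{notation}

\section{Links and their quandles}\label{sec:links}

This section sets up the category of links and proves three lemmas about it.

\subsection{Homotopical algebra}

For a small $\infty$--category $\cF$ with finite coproducts, let $\cP_\Sigma(\cF)$ be the $\infty$--category of functors from $\cF^{\mathrm{op}}$ to spaces that preserve finite products. We rely on four standard facts.

\begin{itemize}
\item[(F1)] The homotopy theory of simplicial models of an algebraic theory is $\cP_\Sigma(\cF)$, where $\cF$ is the category of finitely generated free models. The underlying space is the value at the free model on one generator~\cite[Cor.~5.5.9.3]{HTT}.
\item[(F2)] Let $\cF$ be a small full subcategory of a presentable $\infty$--category $\cC$ that is closed under finite coproducts. Suppose that $\Map(c,-)$ preserves filtered colimits and realizations of simplicial objects for all $c$ in $\cF$. Then the inclusion extends to a fully faithful left adjoint $\cP_\Sigma(\cF)\to\cC$, and the right adjoint is the restricted Yoneda functor~\cite[Props.~5.5.8.15, 5.5.8.22]{HTT}.
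\item[(F3)] For maps from spaces to pointed connected spaces, the fiber over the base-point commutes with filtered colimits and with realizations~\cite[Thm.~B.4]{BF}.
\item[(F4)] If both squares in a map between two spans of spaces are pullbacks, then the first span is the pullback of the second along the induced map of pushouts. This is Mather's cube theorem~\cite{Mather}.
\end{itemize}

\subsection{Links and framed links}

\begin{definition}
A {\it link} $a$ consists of a space $Y$ with an action of $\rmS^1$, a pointed connected space $B$, and a map $f\colon Y\to B$. We write $p\colon Y\to Z$ for the projection to the homotopy orbits, and $M(a)=Z\sqcup_YB$ for the {\it ambient space}. A morphism consists of an equivariant map $Y\to Y'$, a pointed map $B\to B'$, and a homotopy filling the resulting square.
\end{definition}

Formally, the $\infty$--category $\Links$ is the fiber product of three categories: $\rmS^1$--spaces, arrows $Y_+\to B$ of pointed spaces, and pointed connected spaces. The functors in this fiber product preserve colimits. Therefore $\Links$ is presentable, and its colimits are computed in spaces for $Z$ and $Y$, and in pointed spaces for $B$. It follows that $M(a)=Z_+\sqcup_{Y_+}B$ defines a colimit-preserving functor to pointed spaces.

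\begin{examples}
The initial link $\emptyset$ has $Y$ empty and $B=\star$. Three further examples are
\[
\ell=(\star\leftarrow\rmS^1\overset{=}{\to}\rmS^1),\qquad
\tau=(\star\leftarrow\rmS^1\to\star),\qquad
\eta=(\rmS^1\leftarrow\rmS^1\times\rmS^1\to\rmS^1),
\]
where the maps in $\eta$ are the first projection and the multiplication. The ambient spaces are $\star$, $\rmS^2$, and $\rmS^3$. In $\eta$, the two outer circles form the Hopf link in $\rmS^3$. For a space $X$, the colimit of the constant $X$--indexed diagram at $\ell$ is
\[
X\otimes\ell=(X\leftarrow X\times\rmS^1\to\Sigma X_+).
\]
\end{examples}

A morphism $a\to\tau$ is an equivariant map $Y\to\rmS^1$, that is, a trivialization of $p$.

\begin{definition}
The $\infty$--category of {\it framed links} is the slice $\Links^\fr=\Links_{/\tau}$.
\end{definition}

All the examples above have evident framings. A framing gives a section of $p$, and hence a map $Z\to B$.

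\subsection{Fundamental quandles and racks}

Let $\cL$ stand for either $\Links$ or $\Links^\fr$, and set $U(a)=\Map_\cL(\ell,a)$.

\begin{lemma}\label{lem:U}
We have $U(a)\simeq\fib(Y\to B)$ in the unframed case and $U(a)\simeq\fib(Z\to B)$ in the framed case. The functor $U$ preserves filtered colimits and realizations.
\end{lemma}

\begin{proof}
An equivariant map $\rmS^1\to Y$ is a point $y$ of $Y$. It remains to give a based loop in $B$ and a homotopy to the free loop $s\mapsto f(sy)$. Since $\Omega B$ is the fiber of the evaluation map on free loops, this amounts to a path from $f(y)$ to the base-point. In the framed case, we take the fiber of the induced map $\fib(f)\to\Map(\ell,\tau)=\rmS^1$, which replaces $Y$ by $Z$. The last claim is (F3).
\end{proof}

The following construction is that of Joyce and of Fenn and Rourke. The group $\pi_1B$ acts on $\pi_0U(a)$. Each $x\colon\ell\to a$ determines a based loop in $B$, its {\it meridian}, whose class $\partial x$ satisfies $\partial(gx)=g(\partial x)g^{-1}$. Hence
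\[
x\rhd y=(\partial x)\,y
\]
is a rack structure on $\pi_0U(a)$, natural in $a$. Since $U(\ell)\simeq\star$ in the unframed case, naturality gives $x\rhd x=x$, and we have a quandle. In the framed case, we have $U(\eta)\simeq\star$. A morphism $\eta\to a$ thus makes $\pi_0U(a)$ a {\it pointed rack} in the sense of~\cite{LS}: a rack with a chosen element $o$ such that $o\rhd o=o$.

The next lemma is the discrete case of the Milnor theorems in~\cite[Sec.~3]{LS}.

\begin{lemma}\label{lem:free}
Let $X$ be a set. The space $U(X\otimes\ell)$ is discrete. It is the free quandle on $X$ in the unframed case, and the free rack on $X$ in the framed case. The space $U(\eta\sqcup X\otimes\ell)$, in the framed case, is discrete and is the free pointed rack on the generators $X$.
\end{lemma}

\begin{proof}
In each case $B$ is a wedge of circles, and we take the fiber of a map that is, on each component, the inclusion of a circle or of the base-point. The three fibers are the sets
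\[
\bigsqcup_{x\in X}\rmF(X)/\langle x\rangle,\qquad
\rmF(X)\times X,\qquad
\rmF(X\sqcup\{o\})/\langle o\rangle\ \sqcup\ \rmF(X\sqcup\{o\})\times X.
\]
The map $\partial$ sends an element represented by a group element $g$ and a generator $x$ (or $o$) to $gxg^{-1}$ (or $gog^{-1}$). These are the standard models of the free objects~\cite[Props.~2.4, 2.5, 2.14]{LS}.
\end{proof}

\begin{lemma}\label{lem:descent}
If $g\colon a\to a'$ induces an equivalence on $U$, then $Z$, $Y$, and $B$ are the pullbacks of $Z'$, $Y'$, and $B'$ along $M(a)\to M(a')$. If $g$ also induces an equivalence on $M$, then it is an equivalence.
\end{lemma}

\begin{proof}
In the framed case, the map $\fib(f)\to\fib(f')$ is a map over the connected space $\rmS^1$ that induces $U(g)$ on fibers. It is therefore an equivalence in both cases. Consider the diagram
\[
\xymatrix{Z\ar[d]&Y\ar[l]\ar[r]\ar[d]&B\ar[d]\\ Z'&Y'\ar[l]\ar[r]&B'.}
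\]
The left square is a map of principal bundles, and hence a pullback. The right square is a pullback because it induces an equivalence on the fibers over the base-point and $B$ is connected. Now apply (F4).
\end{proof}

\section{The Kan theorems}\label{sec:Kan}

We first prove one recognition theorem, relative to an arbitrary link, and then specialize it.

\subsection{Links with a given ambient space}

Fix an object $b$ of $\cL$. Let $\cL_b$ be the full subcategory of the undercategory $\cL_{b/}$ on those $b\to a$ for which $M(b)\to M(a)$ is an equivalence. Let $\cF_b$ be the full subcategory on the objects $b\sqcup X\otimes\ell$, for finite sets $X$.

\begin{theorem}\label{thm:recognition}
The inclusion of $\cF_b$ extends to a fully faithful left adjoint
\[
\Lambda\colon\cP_\Sigma(\cF_b)\longrightarrow\cL_{b/}
\]
with essential image $\cL_b$. If $\Pi$ is the right adjoint, then $\Pi a$ has underlying space $U(a)$, and the counit $\Lambda\Pi a\to a$ is the pullback of $a$ along $M(b)\to M(a)$.
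\end{theorem}

\begin{proof}
The object $b\sqcup X\otimes\ell$ corepresents $a\mapsto U(a)^X$ on $\cL_{b/}$. Filtered colimits and realizations in $\cL_{b/}$ are computed in $\cL$. By Lemma~\ref{lem:U} and (F2), we obtain the fully faithful functor $\Lambda$ and the description of $\Pi$.

Since $M$ preserves colimits and $M(\ell)\simeq\star$, the subcategory $\cL_b$ contains $\cF_b$ and is closed under colimits in $\cL_{b/}$. It therefore contains the image of $\Lambda$.

Let $a$ be any object of $\cL_{b/}$. As $\Lambda$ is fully faithful, the counit $\Lambda\Pi a\to a$ becomes an equivalence after applying $\Pi$, and so it induces an equivalence on $U$. On ambient spaces it induces the structure map $M(b)\simeq M(\Lambda\Pi a)\to M(a)$. Lemma~\ref{lem:descent} identifies it with the asserted pullback, and shows that it is an equivalence if $a$ lies in $\cL_b$.
\end{proof}

\subsection{Simplicial quandles and racks}

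\begin{theorem}\label{thm:Kan}
The homotopy theories of simplicial quandles, racks, pointed quandles, and pointed racks are equivalent to
\[
\Links_\emptyset,\qquad\Links^\fr_\emptyset,\qquad\Links_\ell,\qquad\Links^\fr_\eta,
\]
respectively. In each case the underlying space functor corresponds to $U$.
\end{theorem}

\begin{proof}
In each case, $\pi_0U$ is a functor from $\cF_b$ to the ordinary category of models of the theory in question. By Lemma~\ref{lem:free}, it sends $b\sqcup X\otimes\ell$ to the free model on $X$. For pointed quandles we use here that this is the free quandle on $X\sqcup\{o\}$. On mapping spaces, the functor induces
\[
U(b\sqcup X'\otimes\ell)^X\longrightarrow\big(\pi_0U(b\sqcup X'\otimes\ell)\big)^X,
\]
which is an equivalence by the same lemma. Hence $\cF_b$ is equivalent to the category of finitely generated free models. The result follows from (F1) and Theorem~\ref{thm:recognition}.
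\end{proof}

As $M(\emptyset)=\star$, this proves Theorem~\ref{intro:Kan}. We write $\Lambda Q=(Z_Q\leftarrow Y_Q\to B_Q)$ for the link of a simplicial quandle or rack $Q$. The operation on $\pi_0\Pi a$ is the one defined in Section~\ref{sec:links}, since both are natural and they agree on free objects.

\begin{remark}
Since $\Lambda$ preserves colimits, it sends the free simplicial quandle or rack on a space $X$ to $X\otimes\ell$. Applying $U$ gives~\eqref{eq:Milnor}, because the map $X\to\Sigma X_+$ is constant.
\end{remark}

\begin{remark}\label{rem:Seifert}
The one-element quandle is both free and terminal, and its link is $\ell$. Every simplicial quandle therefore has a canonical morphism $\Lambda Q\to\ell$. The composite $\Lambda Q\to\ell\to\tau$ is a natural framing, analogous to the Seifert framing.
\end{remark}

The functor $Q\mapsto Z_Q$ preserves colimits, and on free quandles it is the set of orbits. It is thus the left derived functor of the orbit functor. Its right adjoint equips a space with the trivial operation $x\rhd y=y$.

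\begin{corollary}\label{cor:slice}
The homotopy theory of simplicial racks is equivalent to the homotopy theory of simplicial quandles over the trivial simplicial quandle $\rmS^1$.
\end{corollary}

\begin{proof}
By Theorem~\ref{thm:Kan}, simplicial racks are equivalent to pairs of a simplicial quandle $Q$ and a morphism $\Lambda Q\to\tau$. By adjunction, these are the simplicial quandles over $\Pi\tau$. The space $\Map(Q,\Pi\tau)$ is the space of framings of $\Lambda Q$, and Remark~\ref{rem:Seifert} identifies it naturally with $\Map(Z_Q,\rmS^1)$. Hence $\Pi\tau$ is the trivial simplicial quandle $\rmS^1$.
\end{proof}

\subsection{Rack spaces and quandle homology}

\begin{proposition}\label{prop:homology}
For a discrete quandle $Q$, we have $\HQ_{n+1}(Q)\cong\rmH_n(Z_Q)$ for all $n\geqslant0$. For a discrete rack $R$, the space $B_R$ is equivalent to the rack space of $R$.
\end{proposition}

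\begin{proof}
The first part is Szymik's comparison argument~\cite{Szymik}. Choose a free simplicial resolution $F_\bullet\to Q$, so that $Z_Q$ is the simplicial set of orbits of $F_\bullet$. Consider the double complex of quandle chains $\mathrm{C}^{\mathrm{Q}}_n(F_k)$ for $n\geqslant1$. The group of $n$--chains depends only on the underlying set, so in the $k$--direction we have a resolution of $\mathrm{C}^{\mathrm{Q}}_n(Q)$. In the $n$--direction, the homology is concentrated in degree $1$, where it is free on the orbits of $F_k$~\cite[Thm.~4.1]{FGG}. Comparing the two spectral sequences gives the isomorphism.

Now let $F_\bullet\to R$ be a free resolution of racks. The rack space of $R$ is the realization of a cubical set without degeneracies whose set of $n$--cubes is $R^n$. Each $F_\bullet^n\to R^n$ is an equivalence, so it is also the realization of the rack spaces of the $F_k$. Similarly, $B_R$ is the realization of the spaces $B_{F_k}$. For a free rack, both spaces are wedges of circles~\cite[Thm.~5.13]{FRS}, with fundamental group naturally the associated group. Pointed aspherical spaces are equivalent to groups, so the two simplicial spaces are equivalent.
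\end{proof}

\begin{remark}\label{rem:Nosaka}
Let $H$ be a subgroup of $G$, and let $h$ be central in $H$. The homomorphism $(u,m)\mapsto uh^m$ defines a framed link $\rmB H\leftarrow\rmB H\times\rmS^1\to\rmB G$ whose rack is the homogeneous quandle $G/H$. By Theorem~\ref{thm:recognition}, the rack space of $G/H$ is $\fib(\rmB G\to M)$. Up to an automorphism of $H\times\bbZ$, this is Nosaka's formula~\cite[Thm.~2.1]{Nosaka:loop}.
\end{remark}

Theorem~\ref{thm:Kan} can also be used in the other direction, to construct quandles from spaces.

\begin{theorem}\label{thm:realization}
For any abelian groups $D_2,D_3,\dots$, there is a connected discrete quandle $Q$ with $\HQ_n(Q)\cong D_n$ for all $n\geqslant2$.
\end{theorem}

\begin{proof}
By the Kan--Thurston theorem~\cite{KT}, there is a group $H$ with $\rmH_n(H)\cong D_{n+1}$ for all $n\geqslant1$. We shall embed $H\times\langle t\rangle$, with $t$ of infinite order, into a group $G$ such that the link
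\[
\rmB H\leftarrow\rmB H\times\rmS^1\to\rmB G
\]
has contractible ambient space $M$. This link is then $\Lambda Q$ for the discrete quandle $Q=G/(H\times\langle t\rangle)$, and Proposition~\ref{prop:homology} finishes the proof.

Every group embeds into a non-trivial simple acyclic group. Indeed, it embeds into an algebraically closed group~\cite{Scott}, and these are simple~\cite{Neumann} and acyclic~\cite{BDH}. Choose a non-trivial acyclic group $C_0$ and simple acyclic groups $C\supseteq H*C_0$ and $C_1\supseteq C_0*\langle s\rangle$, with $s$ of infinite order. Put $G_1=C*_H(H\times\langle t\rangle)$. The subgroups $C_0$ and $\langle t\rangle$ meet $H$ trivially, so they generate a free product in $G_1$. Sending $t$ to $(s,1)$ gives an embedding $C_0*\langle t\rangle\to C_1\times\bbZ$, which is a homology isomorphism. Define
\[
G=G_1*_{C_0*\langle t\rangle}(C_1\times\bbZ).
\]
The ambient space formed with $G_1$ in place of $G$ is $\rmB C$, and $G_1\to G$ is a homology isomorphism. Hence $M$ is acyclic. Its fundamental group is the quotient of $G$ by the normal closure of $t$. Since $C_1$ is simple and non-abelian, this normal closure contains $C_1\times\bbZ$. It then contains $C_0$, hence $C$, and hence all of $G$. Thus $M$ is contractible.
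\end{proof}

\section{The stable homotopy theory over a base}\label{sec:stable}

Fix a link $b=(Z\leftarrow Y\to B)$ with ambient space $M$. Let $\cC_b$ be the slice of $\cL_b$ over $b$. Its objects are the retractions $b\to a\to b$ that induce equivalences of ambient spaces. A framing of $b$ induces one of $a$, so this category does not depend on framings, and we work with unframed links.

By Theorem~\ref{thm:Kan}, if $b=\Lambda Q$, then the stabilization $\Sp(\cC_b)$ is the stable homotopy theory of quandles, or racks, over $Q$. For $b=\ell$ and $b=\eta$, it is the stable homotopy theory of pointed quandles and of pointed racks studied in~\cite{LS}.

\subsection{Parametrized spectra}

We write $\Sp^X$ for the $\infty$--category of functors from a space $X$ to spectra, and $g_!$ for the left adjoint of a restriction functor $g^*$. Let $\cT_b$ be the stable $\infty$--category of triples
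\[
N=(N_Z\in\Sp^Z,\ N_B\in\Sp^B,\ \varphi\colon p^*N_Z\to f^*N_B).
\]
Since $M$ is a pushout, restriction $j^*\colon\Sp^M\to\cT_b$ is fully faithful, and its image consists of the triples for which $\varphi$ is an equivalence. Its left adjoint $j_!$ pushes $N_Z\leftarrow p^*N_Z\to N_B$ forward to $M$ and takes the pushout. For contractible $M$, this is the pushout in Theorem~\ref{intro:stable}.

\begin{theorem}\label{thm:tangent}
There is an equivalence $\Sp(\cC_b)\simeq\ker(j_!)\subseteq\cT_b$. It sends the suspension spectrum of $a$ to the triple formed by the fiberwise suspension spectra of $Z_a\to Z$ and $B_a\to B$. For $x\in U(b)$ with image $y\in Y$, the functor $N\mapsto\fib(\varphi)_y$ is corepresented by a compact object $\bbS_x$ of $\ker(j_!)$. These objects generate, and one for each component of $Z$ suffices.
\end{theorem}

\begin{proof}
Let $\cD_b$ be defined like $\cT_b$, with pointed spaces in place of spectra. Limits and colimits in $\cD_b$ are computed in each component, because $p^*$ and $f^*$ preserve them. Its stabilization is $\cT_b$, with $\Sigma^\infty$ also computed in each component.

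For a retraction $b\to a\to b$, the circle bundle of $a$ is pulled back from $b$, and the base-point of $B_a$ is determined by the section. Passing to fibers therefore identifies such retractions with the objects of $\cD_b$ for which the total space over $B$ is connected. In particular, there is a fully faithful, colimit-preserving functor $\cC_b\to\cD_b$.

For $x\in U(b)$, let $c_x$ be the object $b\sqcup\ell$ of $\cC_b$, with the retraction given by $x$. The proof of Lemma~\ref{lem:U} does not use connectivity to compute maps out of $\ell$. It shows that $c_x$ corepresents on $\cD_b$ the fiber of $U(a)\to U(b)$ over $x$, and this is $\fib(\varphi)_y$. So $c_x$ is compact in $\cD_b$ and in $\cC_b$. By Lemma~\ref{lem:descent}, the objects $c_x$ jointly detect equivalences in $\cC_b$, which is thus compactly generated.

In both $\cC_b$ and $\cD_b$, filtered colimits commute with finite limits. In both stabilizations, therefore, $\Sigma^\infty c_x$ is compact and
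\[
\Map(\Sigma^\infty c_x,\Sigma^\infty c)\simeq\colim_n\Map(\Sigma^nc_x,\Sigma^nc).
\]
For $c$ in $\cC_b$, the right hand side is the same in both categories. Hence the colimit-preserving functor $\Sp(\cC_b)\to\cT_b$ takes a set of compact generators to compact objects and preserves the mapping spectra between them. It is therefore fully faithful, and its image is the localizing subcategory generated by the objects $\bbS_x=\Sigma^\infty c_x$. These satisfy $\map(\bbS_x,N)\simeq\fib(\varphi)_y$.

It remains to identify this image. We have $\map(\bbS_x,j^*N_0)=0$ for all $N_0$ in $\Sp^M$, so $j_!\bbS_x=0$. As $B$ is connected, we can choose one $x$ over each element of $\pi_0Y=\pi_0Z$. Suppose that $j_!N=0$ and that $\map(\bbS_x,N)=0$ for these $x$. Then $\varphi$ is an equivalence, so $N=j^*N_0$, and $N_0\simeq j_!j^*N_0=0$. Thus the chosen objects generate $\ker(j_!)$.
\end{proof}

\subsection{The ring spectra}

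By Morita theory~\cite{SS}, $\Sp(\cC_b)$ is the theory of modules over the spectral category formed by the generators $\bbS_x$. This is a ring spectrum if $Z$ is connected. We now compute it, and so complete the proof of Theorem~\ref{intro:stable}. The construction of a ring from an object of a comma category that we use is familiar from the work of Land and Tamme~\cite{LT}.

\begin{theorem}\label{thm:ring}
Let $x\in U(b)$ have image $z\in Z$ and meridian $\mu\colon\rmS^1\to B$. The endomorphism ring spectrum $\cR$ of $\bbS_x$ sits in a pullback square
\[
\xymatrix{\cR\ar[r]\ar[d]&\bbS[\Omega B]\ar[d]\\ \bbS[\Omega_zZ]\ar[r]&\bbS[\fib(\mu)]}
\]
of spectra, in which the two maps out of $\cR$ are ring maps. If $p$ has a section, as it does for $b=\Lambda Q$, then $\cR\simeq\bbS[\Omega_zZ]\vee\bbS[\Omega B]$ as a spectrum. If $x'$ lies over another component of $Z$, then $\map(\bbS_{x'},\bbS_x)\simeq\bbS[\Omega B]$.
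\end{theorem}

\begin{proof}
Let $e\colon\star\to B$ be the base-point. The outer spaces of $c_x$ are $Z\sqcup\star$ and $B\vee\rmS^1$. Hence the components of $\bbS_x$ are
\[
z_!\bbS\qquad\text{and}\qquad\cofib(e_!\bbS\to\mu_!\bbS)\simeq\Sigma e_!\bbS.
\]
We have $f_!p^*z_!\bbS\simeq\mu_!\bbS$, and the adjoint of $\varphi$ is the map to the cofiber. Evaluating $\fib(\varphi)$ over another component of $Z$ proves the last claim.

For any triple, let $N'$ be the fiber of the adjoint $f_!p^*N_Z\to N_B$ of $\varphi$. This identifies $\cT_b$ with the category of triples
\begin{equation}\label{eq:rotated}
(N_Z\in\Sp^Z,\ N'\in\Sp^B,\ \psi\colon N'\to f_!p^*N_Z).
\end{equation}
The object $\bbS_x$ becomes $(z_!\bbS,\ e_!\bbS,\ e_!\bbS\to\mu_!\bbS)$. Its endomorphism spectrum is therefore
\[
\map(z_!\bbS,z_!\bbS)\times_{\map(e_!\bbS,\mu_!\bbS)}\map(e_!\bbS,e_!\bbS).
\]
This is the asserted square. The two projections are ring maps because they are induced by functors.

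The right vertical map has fiber $\bbS[\Omega B]$. The bottom map is induced by
\[
\Omega_zZ\simeq\fib(\rmS^1\to Y)\longrightarrow\fib(\rmS^1\to B),
\]
and its composite with $\Omega Y\to\Omega_zZ$ factors through $\Omega B$. A section of $p$ thus lifts the bottom map to $\bbS[\Omega B]$, and this splits $\cR\to\bbS[\Omega_zZ]$. For $b=\Lambda Q$, a section exists by Remark~\ref{rem:Seifert} in the case of quandles, and by definition in the case of racks.
\end{proof}

\begin{remark}\label{rem:recover}
Suppose that $B=\rmS^1$ and that $(p,f)\colon Y\to Z\times B$ is an equivalence. Then $f_!p^*N_Z$ is constant with value $\colim_ZN_Z$. So $\psi$ in~\eqref{eq:rotated} amounts to a map
\[
\colim_BN'\longrightarrow\colim_ZN_Z.
\]
For $\bbS_x$, this is the identity of $\bbS$. Hence $\bbS_x$ lies in the full subcategory $\Sp^Z\times_\Sp\Sp^B$, and $\cR$ is the pullback of ring spectra $\bbS[\Omega Z]\times_\bbS\bbS[\rmA^{\pm1}]$ along the augmentations. The cases $b=\ell$ and $b=\eta$ give $\bbS[\rmA^{\pm1}]$ and $\bbS[\rmA^{\pm1}]\times_\bbS\bbS[\rmA^{\pm1}]$. This recovers~\cite[Thm.~1.2]{LS}.
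\end{remark}

\begin{corollary}\label{cor:racks}
The stabilization of the homotopy theory of simplicial racks is the theory of modules over a ring spectrum with underlying spectrum $\bbS[\Omega^2\rmS^2]\vee\bbS[\Omega^2\rmS^2]$. This is not a wedge of $0$--spheres.
\end{corollary}

\begin{proof}
The rack of the framed link $\tau$ is the terminal rack $\star$. Its link $\Lambda\star$ is the pullback of $\tau$ along $\star\to\rmS^2$, so that $Z\simeq B\simeq\Omega\rmS^2$. Apply Theorem~\ref{thm:ring}, and note that $\rmH_1(\Omega^2\rmS^2)\neq0$.
\end{proof}

\begin{remark}
There is no conflict with~\cite{LS}. The terminal rack is not cofibrant, and strictly pointed simplicial racks differ from pointed objects in the homotopy theory of racks. The former are links under $\eta$, with ambient space $\rmS^3$. The latter are links under $\Lambda\star$, with contractible ambient space.
\end{remark}

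\subsection{Pointed quandles and their Taylor tower}

For a pointed simplicial quandle $Q$, let $\widetilde B_Q$ be the fiber of the map $B_Q\to\rmS^1$ from Remark~\ref{rem:Seifert}. This is an infinite cyclic cover, and we let $\rmA$ be the deck transformation given by the meridian. The fiber of $Y_Q\to\rmS^1$ is $Z_Q$, so there is a fiber sequence
\begin{equation}\label{eq:cover}
Q\longrightarrow Z_Q\longrightarrow\widetilde B_Q
\end{equation}
of pointed spaces.

\begin{proposition}\label{prop:Qst}
The stable homotopy type of $Q$ is the $\bbS[\rmA^{\pm1}]$--module
\[
Q^\st\simeq\fib(\Sigma^\infty Z_Q\to\Sigma^\infty\widetilde B_Q),
\]
with trivial action on $\Sigma^\infty Z_Q$. Moreover, $\Sigma^\infty Z_Q\simeq(Q^\st)_{h\bbZ}$ and $\Sigma^\infty\widetilde B_Q\simeq\Sigma Q^\st$ as spectra.
\end{proposition}

\begin{proof}
Take $b=\ell$. In the notation of~\eqref{eq:rotated}, we have $N'=\fib(\varphi)$ and $j_!N=\cofib(N'_{h\bbZ}\to N_Z)$. Therefore $N\mapsto N'$ is an equivalence from $\ker(j_!)$ to $\Sp^{\rmS^1}$, the category of $\bbS[\rmA^{\pm1}]$--modules. It is corepresented by $\bbS_x$, the stabilization of the free pointed quandle on one generator. On $\ker(j_!)$ we have $N_Z\simeq N'_{h\bbZ}$ and $N_B\simeq\cofib(N'\to N'_{h\bbZ})\simeq\Sigma N'$. The claims now follow from the description of suspension spectra in Theorem~\ref{thm:tangent}.
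\end{proof}

Let $P_nI$ be the Taylor approximations of the identity functor of pointed spaces, and let $\partial_n$ be its derivatives~\cite{Goodwillie,Johnson}.

\begin{corollary}\label{cor:Taylor}
The $n$--th Taylor approximation of the forgetful functor from pointed simplicial quandles to pointed spaces is $\fib\big(P_nI(Z_Q)\to P_nI(\widetilde B_Q)\big)$. With $N=Q^\st$, the $n$--th layer is
\[
\Omega^\infty\fib\Big(\big(\partial_n\wedge(N_{h\bbZ})^{\wedge n}\big)_{h\Sigma_n}\longrightarrow\big(\partial_n\wedge(\Sigma N)^{\wedge n}\big)_{h\Sigma_n}\Big).
\]
\end{corollary}

\begin{proof}
The functors $Q\mapsto Z_Q$ and $Q\mapsto\widetilde B_Q$ to pointed spaces preserve colimits. The construction $P_n$ commutes with fibers and with precomposition by such functors. Apply it to~\eqref{eq:cover}, and use Proposition~\ref{prop:Qst} for the layers.
\end{proof}

\section{The stable homotopy types of knot quandles}\label{sec:knots}

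An oriented classical link $L\subset\rmS^3$ with exterior $E$ gives a link $a_L=(L\leftarrow\partial E\to E)$ with ambient space $\rmS^3$. By definition, its quandle is $Q_L=\pi_0U(a_L)$. If $L$ is non-split and is not the unknot, then $E$ is aspherical and the boundary tori are $\pi_1$--injective, by the sphere and loop theorems. In that case $U(a_L)$ is discrete and $\Pi a_L\simeq Q_L$.

\begin{theorem}\label{thm:links}
Let $L$ have $m$ components. Write it as a split union of $u$ unknots and $r$ non-split links $L_1,\dots,L_r$ other than the unknot. Then the groups $\HQ_n(Q_L)$ are free abelian, and
\[
\sum_{n\geqslant1}\operatorname{rank}\HQ_n(Q_L)\,t^n=\frac{mt+(m-u)t^2}{1-rt^2}.
\]
\end{theorem}

\begin{proof}
Let $a$ be the coproduct of the $a_{L_i}$ and of $u$ copies of $\ell$. Its space $B$ is a wedge of aspherical spaces, and each component of $Y$ is aspherical and $\pi_1$--injective in it. So $U(a)$ is discrete. The links $a$ and $a_L$ have the same group $\pi_1B$, with the same peripheral subgroups and meridians. Hence $\Pi a\simeq Q_L$.

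The ambient space of $a$ is a wedge of $r$ copies of $\rmS^3$. Its space $Z$ consists of $m-u$ circles and $u$ points, so that $Z\to M(a)$ is null-homotopic. Theorem~\ref{thm:recognition} gives
\[
Z_{Q_L}\simeq Z\times\Omega\bigvee_r\rmS^3.
\]
By the Bott--Samelson theorem, the homology of the second factor is a tensor algebra on $r$ generators of degree $2$. The result follows from Proposition~\ref{prop:homology}.
\end{proof}

As a check, the Hopf link has $m=2$, $u=0$, and $r=1$, which gives rank $2$ in every positive degree. Its quandle is the trivial quandle with two elements, whose chain complex has rank $2$ in every positive degree and zero differential.

Now let $K$ be a knot, with a base-point on $\partial E$. Let $\widetilde E$ be the infinite cyclic cover of $E$, and let $\widetilde\mu\simeq\star$ be the preimage of the meridian. Define the $\bbS[\rmA^{\pm1}]$--module
\[
\bbM_K=\Sigma^{-1}\Sigma^\infty(\widetilde E/\widetilde\mu).
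\]

\begin{lemma}\label{lem:Moore}
The spectrum $\bbM_K$ is connective, and its homology is the Alexander module $\rmH_1(\widetilde E)$, in degree $0$. The Alexander module determines $\bbM_K$ up to equivalence of $\bbS[\rmA^{\pm1}]$--modules.
\end{lemma}

\begin{proof}
Up to homotopy, $E$ arises from the meridian by attaching equally many $1$--cells and $2$--cells. So $\bbM_K$ is the cofiber of a map between free modules of the same finite rank. Its matrix has determinant $\pm1$ at $\rmA=1$, because $E$ is a homology circle, and it is therefore injective. This proves the first claim. An isomorphism $\pi_0\bbM_K\cong\pi_0\bbM_{K'}$ can be realized on the $0$--cells and extended over the $1$--cells. The resulting module map is a homology isomorphism of connective spectra, and hence an equivalence.
\end{proof}

\begin{theorem}\label{thm:knots}
For a non-trivial knot $K$, there is an equivalence
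\[
Q_K^\st\simeq\bigvee_{k\geqslant0}\Sigma^{2k}(\bbM_K\vee\Sigma\bbS)
\]
of $\bbS[\rmA^{\pm1}]$--modules, where $\rmA$ acts trivially on $\Sigma\bbS$.
\end{theorem}

\begin{proof}
Write $Q=Q_K$ and $W=\bbS[\Omega\rmS^3]$. The meridian and the abelianization map $E\to\rmS^1$ give a retraction $\ell\to a_K\to\ell$. By Theorem~\ref{thm:recognition}, the link $\Lambda Q$ is the pullback of $a_K$ along $\star\to\rmS^3$. The composite $\Lambda Q\to a_K\to\ell$ is the canonical morphism, since that is unique.

Let $\ell'=(Z'\leftarrow Y'\to B')$ be the pullback of the sublink $\ell$ of $a_K$ along $\star\to\rmS^3$. It maps to $\Lambda Q$ over $\ell$. The map $Y'\to B'$ is an equivalence, and hence so is the map $Z'\to\widetilde B'$ of fibers over $\rmS^1$. By Proposition~\ref{prop:Qst}, the module $Q^\st$ is therefore the fiber of the map of cofibers
\begin{equation}\label{eq:cofibers}
\Sigma^\infty(Z_Q/Z')\longrightarrow\Sigma^\infty(\widetilde B_Q/\widetilde B').
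\end{equation}

Each of the maps $K\to\rmS^3$ and $E\to\rmS^3$ is null-homotopic. Thus $Z_Q\simeq K\times\Omega\rmS^3$ over $K$, and $B_Q\simeq E\times\Omega\rmS^3$ over $E$. We do not need these two trivializations to be compatible. They identify the source of~\eqref{eq:cofibers} with $\Sigma W$, with trivial action, and the target with $V=W\wedge\Sigma\bbM_K$, with the action on the second factor.

Since $E$ is a homology circle, we have $V_{h\bbZ}\simeq W\wedge\Sigma^\infty(E/\rmS^1)\simeq0$. So $1-\rmA$ is an equivalence on $V$, and $V^{h\bbZ}\simeq0$. Every module map into $V$ from a spectrum with trivial action is then null. In particular,~\eqref{eq:cofibers} is null, and
\[
Q^\st\simeq\Sigma W\vee(W\wedge\bbM_K).
\]
The James splitting $W\simeq\bigvee_{k\geqslant0}\Sigma^{2k}\bbS$ completes the proof.
\end{proof}

\begin{corollary}
The module $Q_K^\st$ is zero if and only if $K$ is the unknot. Two non-trivial knots have equivalent modules $Q_K^\st$ if and only if their Alexander modules are isomorphic.
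\end{corollary}

\begin{proof}
The quandle of the unknot is a point. The rest follows from Theorem~\ref{thm:knots} and Lemma~\ref{lem:Moore}, since $\pi_0Q_K^\st$ is the Alexander module.
\end{proof}

Theorem~\ref{thm:links} also strengthens~\cite[Thm.~5.3]{LS}. For a non-trivial knot, every free simplicial resolution of $Q_K$ needs non-degenerate generators in every dimension. This is caused by closing up the knot. The long knot $\star\leftarrow\rmS^1\to E$ already has a contractible ambient space, so its quandle $\pi_1E/\langle\mu\rangle$ has no homology above degree $1$.

\end{document}
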